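# A cyclic-shift proof of the packing bound for several bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Laat, de Oliveira Filho and Vallentin extended the Cohn–Elkies bound to packings of translates of several convex bodies, in particular to spheres of several radii. We give a short elementary proof of the most general form of their theorem. We shift a finite piece of the packing cyclically inside a cube, apply positive definiteness to the difference of the two configurations, and integrate over the shift. The argument uses no Poisson summation, no approximation of the auxiliary function, and no asymptotic estimate involving that function.

## 1. The theorem

Let $K_1,\dots,K_N\subset\mathbb R^n$ be compact sets with nonempty interior, for example convex bodies, and put $w_i=\operatorname{vol}K_i$. A *packing* is a family of translates of these bodies with pairwise disjoint interiors. If $P$ is its union, its *upper density* is
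$$
\limsup_{r\to\infty}\ \sup_{p\in\mathbb R^n}\frac{\operatorname{vol}(P\cap B(p,r))}{\operatorname{vol}B(p,r)} .
$$
This equals the density whenever the density exists. All cubes below are axis-parallel.

A function $f:\mathbb R^n\to\mathbb R^{N\times N}$ is *positive definite* if $f_{ij}(z)=f_{ji}(-z)$ for all $i,j,z$, and
$$
\sum_{k,l}c_kc_l\,f_{\tau_k\tau_l}(z_l-z_k)\ge0 \tag{1}
$$
for every finite list of points $z_k\in\mathbb R^n$, types $\tau_k\in\{1,\dots,N\}$ and coefficients $c_k\in\mathbb R$.

**Theorem.** *Let $f:\mathbb R^n\to\mathbb R^{N\times N}$ have integrable entries, and suppose that*

* *(i) the matrix $\bigl(\int_{\mathbb R^n}f_{ij}-\sqrt{w_iw_j}\bigr)_{i,j=1}^N$ is positive semidefinite;*
* *(ii) $f$ is positive definite;*
* *(iii) $f_{ij}(z)\le0$ whenever $K_i^\circ\cap(z+K_j^\circ)=\emptyset$.*

*Then every packing has upper density at most $M=\max_i f_{ii}(0)$.*

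*More precisely, if $K_1,\dots,K_N$ lie in a common cube of side $d$, then for every packing and every cube $C$ of side $s$,*
$$
\operatorname{vol}(P\cap C)\le M(s+3d)^n. \tag{2}
$$

This contains the main theorem of de Laat, de Oliveira Filho and Vallentin [10, Theorem 1.3], where $f$ is a Schwartz function. It also contains their stronger version [10, Theorem 3.1], where $f$ is continuous and integrable. Section 4 checks that their positivity hypotheses imply (ii).

## 2. Previous proofs and what is new

**Several bodies.** The proof in [10] follows the proof of Cohn and Elkies [4] for $N=1$. It reduces to periodic packings and applies Poisson summation. To reach continuous integrable $f$, it first derives a summation formula for compactly supported functions from Mercer's theorem. It then truncates $f$, corrects the diagonal entries to restore (i), and passes to the limit. Another proof for Schwartz functions [11, Theorem 4] periodizes $f$ and diagonalizes the resulting kernel on a torus.

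**One body.** More proofs are known for $N=1$. Cohn [3] used theta series. Cohn and Kumar [5, Section 9] removed the decay hypotheses of [4], and Cohn, de Laat and Salmon [6, Section 2.1] do so by mollification. Kolountzakis and Révész [9, Theorem 3] treated compactly supported $f$ by convolving it with the autocorrelation of a finite piece of the packing. There are extensions to locally compact abelian groups [2] and to symmetric spaces [12].

The simplest earlier proof I know is that of Cohn and Zhao [7, Theorem 3.3], written for congruent balls. It already avoids Poisson summation. It applies positive definiteness to the signed measure
$$
\sum_{x}\delta_x+\lambda\mu ,
$$
where $x$ runs over the centres in a ball of radius $r$, and $\mu$ is Lebesgue measure on the ball of radius $r+\sqrt r$. One must extend (1) from finite sums to such measures and choose $\lambda$. One must then evaluate two limits as $r\to\infty$, one for the interaction of $\mu$ with the centres and one for the interaction of $\mu$ with itself.

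**What is new.** The contribution of this paper is the proof, which rests on two observations.

1. The packing can be compared with *another packing*, namely a cyclic shift of itself, instead of with Lebesgue measure. Condition (iii) then bounds the self-interaction of both configurations. They contain the same bodies, so there is no multiplier to choose, and several types of body take no more work than one.
2. Averaging over the shift produces integrals of $f$ over a cube. By (iii) again, these are *at least* the integrals over $\mathbb R^n$, so there is no error term to estimate.

The extension to measures, the multiplier, the second scale $\sqrt r$ and both limits therefore disappear. In exchange, we check that a cyclic shift is a packing, and at the end we cover a ball by cubes.

Testing positive definiteness on a difference is taken from [7], which follows Kabatiansky and Levenshtein. Reducing modulo a large cube is the geometric idea behind the periodic approximation in [4]. Correlating a finite packing with its ordinary translates appears in [9]. I have not seen the argument below in the literature.

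## 3. Proof of the theorem

Let $D$ be a cube of side $d$ containing all the $K_i$. Then
$$
\|a-b\|_\infty\ge d\quad\Longrightarrow\quad a+K_i\ \text{ and }\ b+K_j\ \text{ have disjoint interiors}, \tag{3}
$$
because the same is true of $a+D$ and $b+D$.

Let $x_k+K_{\tau_k}$, for $k=1,\dots,m$, be the bodies of the packing that meet $C$. There are finitely many, by a volume count. Let $W=\sum_k w_{\tau_k}$ be their total volume, and put $L=s+3d$. For (2) it suffices to prove $W\le ML^n$. Since $M\ge0$ by (ii), we may assume $W>0$.

The points $x_k$ lie in $C-D$, a cube of side $s+d=L-2d$. After translating the packing and $C$ together, we may assume
$$
x_1,\dots,x_m\in[d,L-d]^n\subset Q:=[0,L)^n .
$$
For two $m$-tuples of points $a=(a_k)$ and $b=(b_k)$, define
$$
E(a,b)=\sum_{k,l=1}^m g_{kl}(b_l-a_k),\qquad\text{where } g_{kl}=\sqrt{w_{\tau_k}w_{\tau_l}}\;f_{\tau_k\tau_l}.
$$
The symmetry of $f$ gives $E(a,b)=E(b,a)$. For $t\in Q$, define the *cyclic shift* $y=y(t)$ of $x=(x_k)$ by
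$$
y_k=(x_k+t)\bmod L\ \in Q,
$$
reducing each coordinate modulo $L$.

**Step 1. The bodies $y_k+K_{\tau_k}$ form a packing.**
For $k\ne l$ we have $y_l-y_k=x_l-x_k+Lv$ with $v\in\mathbb Z^n$. If $v=0$, the two bodies have the same relative position as before. If $v\neq0$, then $\|y_l-y_k\|_\infty\ge L-(L-2d)=2d$, and (3) applies.

**Step 2. For every $t$, we have $E(x,y(t))\le MW$.**
By (iii), the terms with $k\ne l$ in $E(x,x)$ and in $E(y,y)$ are nonpositive. So both sums are at most $\sum_k w_{\tau_k}f_{\tau_k\tau_k}(0)\le MW$. Apply (1) with coefficient $\sqrt{w_{\tau_k}}$ at $x_k$ and coefficient $-\sqrt{w_{\tau_k}}$ at $y_k$, both points having type $\tau_k$. This gives
$$
2E(x,y)\le E(x,x)+E(y,y)\le 2MW .
$$

**Step 3. Integrate over $t$.**
For each $l$, the map $t\mapsto y_l(t)$ is a volume-preserving bijection of $Q$. If $z\notin Q$, then $\|z-x_k\|_\infty\ge d$, so $g_{kl}(z-x_k)\le0$ by (3) and (iii). Hence
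$$
MWL^n\ \ge\ \int_QE(x,y(t))\,dt\ =\ \sum_{k,l}\int_Qg_{kl}(z-x_k)\,dz\ \ge\ \sum_{k,l}\int_{\mathbb R^n}g_{kl}\ \ge\ W^2 .
$$
The last inequality is (i) applied to the vector $(m_i\sqrt{w_i})_{i=1}^N$, where $m_i$ is the number of $k$ with $\tau_k=i$. Dividing by $W$ proves (2).

**From cubes to balls.** Tile $\mathbb R^n$ by cubes of side $s$. Those that meet $B(p,r)$ lie in $B(p,r+s\sqrt n)$, so (2) gives
$$
\frac{\operatorname{vol}(P\cap B(p,r))}{\operatorname{vol}B(p,r)}\le M\Bigl(1+\frac{3d}{s}\Bigr)^n\Bigl(1+\frac{s\sqrt n}{r}\Bigr)^n .
$$
Take $s=\sqrt r$ and let $r\to\infty$. $\qquad\blacksquare$

## 4. The positivity hypotheses of the original statements

Write $\hat f(u)=\int f(z)e^{-2\pi\mathrm i\,u\cdot z}\,dz$, so that $\hat f(0)=\int f$. Conditions (i) and (iii) are exactly those of [10]. Positivity is phrased there in two ways, and each implies (ii) by a standard verification. Let $e_1,\dots,e_N$ be the standard basis of $\mathbb C^N$.

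**Theorem 1.3 of [10]** assumes that the entries of $f$ are Schwartz functions and that $\hat f(u)$ is Hermitian positive semidefinite for $u\ne0$. The inversion formula $f(z)=\int\hat f(u)e^{2\pi\mathrm i\,u\cdot z}\,du$ gives $f(z)=f(-z)^*$. It also shows that the sum in (1) equals
$$
\int_{\mathbb R^n}v(u)^*\hat f(u)\,v(u)\,du\ \ge0,\qquad\text{where } v(u)=\sum_kc_k\,e^{2\pi\mathrm i\,u\cdot z_k}\,e_{\tau_k}.
$$

**Theorem 3.1 of [10]** assumes that $f$ is continuous, integrable and of positive type. This means that $f$ is bounded, $f(z)=f(-z)^*$, and
$$
\iint\rho(a)^*f(b-a)\rho(b)\,da\,db\ge0
$$
for all integrable $\rho:\mathbb R^n\to\mathbb C^N$. Take
$$
\rho=\frac1{\operatorname{vol}B(0,\varepsilon)}\sum_kc_k\,\mathbf 1_{B(z_k,\varepsilon)}\,e_{\tau_k}.
$$
By continuity, the double integral tends to the sum in (1) as $\varepsilon\to0$.

Both theorems therefore follow in full. So does the version for spheres of several radii [10, Theorem 5.1], which is a special case of the first.

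## 5. The two companion bounds

The same argument proves the other two packing theorems of [10].

### The strengthened Cohn–Elkies bound

Let $B$ be the ball of radius $1/2$, and let $0=\varepsilon_0<\varepsilon_1<\dots<\varepsilon_q$. Suppose that in every finite packing of translates of $B$, a centre has on average at most $U_h$ other centres at distance less than $1+\varepsilon_h$.

**Proposition 1** ([10, Theorem 1.4]). *Let $\eta_1,\dots,\eta_q\ge0$. Let $f:\mathbb R^n\to\mathbb R$ be integrable and positive definite, for example a Schwartz function with $\hat f\ge0$. Suppose that*

* *$\int f\ge\operatorname{vol}B$;*
* *$f(z)\le0$ for $\|z\|\ge1+\varepsilon_q$;*
* *$f(z)\le\eta_h$ for $\|z\|\in[1+\varepsilon_{h-1},1+\varepsilon_h)$ and $1\le h\le q$.*

*Then every packing of translates of $B$ has upper density at most*
$$
M=\max\Bigl\{f(0)+\sum_{h=1}^q\eta_hA_h\ :\ A_h\ge0,\ \ A_1+\dots+A_h\le U_h\ \text{ for }1\le h\le q\Bigr\}.
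$$

*Proof.* Run Section 3 with this $M$ and with $d=1+\varepsilon_q$. Condition (iii) was used twice.

Step 3 needs $f(z)\le0$ for $\|z\|_\infty\ge d$, which holds by assumption.

Step 2 needs $E(a,a)\le MW$ whenever $a_1,\dots,a_m$ are the centres of a packing. Let $mA_h$ be the number of ordered pairs of these centres whose distance lies in $[1+\varepsilon_{h-1},1+\varepsilon_h)$. Then $A_1+\dots+A_h\le U_h$ for each $h$. Since $W=m\operatorname{vol}B$,
$$
E(a,a)\le W\Bigl(f(0)+\sum_h\eta_hA_h\Bigr)\le MW.\qquad\blacksquare
$$

### Spherical caps

The next bound extends that of Delsarte, Goethals and Seidel [8]. Its proof in [10] is already short, and I claim no simplification of it. It is included to show that one argument covers both geometries.

Let $n\ge2$, and let $P_h^n$ be the Jacobi polynomial of degree $h$ with both parameters $(n-3)/2$, normalized by $P_h^n(1)=1$. We use two classical facts, the addition formula and orthogonality [1, Chapter 9], in the following form:

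* the kernel $P_h^n(a\cdot b)$ is positive semidefinite on $S^{n-1}$, and in particular $|P^n_h|\le1$ on $[-1,1]$;
* for $h\ge1$ and fixed $a$, its mean over $b\in S^{n-1}$ is zero.

**Proposition 2** ([10, Theorem 1.2]). *Let $\alpha_1,\dots,\alpha_N\in(0,\pi]$, and let $w_i$ be the normalized area of a cap of angle $\alpha_i$ on $S^{n-1}$. Let $f_{ij}=\sum_{h\ge0}f_{ij,h}P_h^n$, with real, absolutely summable coefficients. Suppose that the matrices $(f_{ij,0}-\sqrt{w_iw_j})$ and $(f_{ij,h})$, $h\ge1$, are symmetric positive semidefinite, and that $f_{ij}(u)\le0$ for $-1\le u\le\cos(\alpha_i+\alpha_j)$. Then every packing of caps with these angles has density at most $M=\max_if_{ii}(1)$.*

*Proof.* Let the caps have centres $x_k$, types $\tau_k$ and total normalized area $W>0$. Put
$$
E(a,b)=\sum_{k,l}\sqrt{w_{\tau_k}w_{\tau_l}}\,f_{\tau_k\tau_l}(a_k\cdot b_l).
$$
The kernel $((a,i),(b,j))\mapsto f_{ij}(a\cdot b)$ is positive semidefinite, being a sum of entrywise products of such kernels. For $R\in\mathrm O(n)$, the caps centred at the points $Rx_k$ form a packing, so $E(x,Rx)\le MW$ as in Step 2. Averaging over $R$ with respect to Haar measure gives
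$$
MW\ge\sum_{k,l}\sqrt{w_{\tau_k}w_{\tau_l}}\,f_{\tau_k\tau_l,0}\ge W^2.\qquad\blacksquare
$$

## References

1. G. E. Andrews, R. Askey and R. Roy, *Special Functions*, Cambridge University Press, 1999.
2. E. E. Berdysheva and Sz. Gy. Révész, Delsarte's extremal problem and packing on locally compact Abelian groups, *Ann. Sc. Norm. Super. Pisa Cl. Sci.* (5) 24 (2023), 1007–1052. arXiv:1904.03614.
3. H. Cohn, New upper bounds on sphere packings II, *Geom. Topol.* 6 (2002), 329–353.
4. H. Cohn and N. Elkies, New upper bounds on sphere packings I, *Ann. of Math.* 157 (2003), 689–714.
5. H. Cohn and A. Kumar, Universally optimal distribution of points on spheres, *J. Amer. Math. Soc.* 20 (2007), 99–148.
6. H. Cohn, D. de Laat and A. Salmon, Three-point bounds for sphere packing, arXiv:2206.15373.
7. H. Cohn and Y. Zhao, Sphere packing bounds via spherical codes, *Duke Math. J.* 163 (2014), 1965–2002. arXiv:1212.5966.
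8. P. Delsarte, J. M. Goethals and J. J. Seidel, Spherical codes and designs, *Geom. Dedicata* 6 (1977), 363–388.
9. M. N. Kolountzakis and Sz. Gy. Révész, Turán's extremal problem for positive definite functions on groups, *J. London Math. Soc.* 74 (2006), 475–496. Theorem numbers refer to arXiv:math/0312218.
10. D. de Laat, F. M. de Oliveira Filho and F. Vallentin, Upper bounds for packings of spheres of several radii, *Forum Math. Sigma* 2 (2014), e23. Theorem numbers refer to the June 2012 version, arXiv:1206.2608.
11. F. M. de Oliveira Filho and F. Vallentin, Mathematical optimization for packing problems, arXiv:1403.1166.
12. M. Wackenhuth, Bounds on hyperbolic sphere packings: on a conjecture by Cohn and Zhao, *C. R. Math.* 364 (2026), 237–242.
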